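\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\def\R{\mathbb{R}}
\def\O{\Omega}
\def\M{\mathcal{M}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dive}{div}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\title{Optimal design problems for finitely many Dirichlet eigenvalues\\ with no optimal domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bucur, Buttazzo and Figueiredo proved that the range of the first two Dirichlet eigenvalues under a volume constraint is closed, and asked whether this remains true for other families of eigenvalues. We show that it fails for $(\lambda_1,\lambda_2,\lambda_5,\lambda_6)$ in the plane and for $(\lambda_1,\lambda_2,\lambda_9,\lambda_{10})$ in space. In particular, a quadratic cost depending on four eigenvalues may have no optimal domain. The proof identifies all the optimal Schr\"odinger potentials for this cost and shows that none of them is a domain.
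\end{abstract}

\section{Introduction}

A spectral shape optimization problem for the Dirichlet Laplacian has the form
\be\label{genpb}
\min\big\{\Phi\big(\lambda_1(\O),\dots,\lambda_k(\O)\big)\ :\ \O\subset D\text{ quasi-open},\ |\O|\le M\big\},
\ee
where the design region $D\subset\R^d$, the volume $M$ and the cost $\Phi$ are given. It has a solution for all continuous coercive costs depending on the eigenvalues with indices in a finite set $K$ exactly when the attainable set
$$E_K=\big\{(\lambda_i(\O))_{i\in K}\ :\ \O\subset D\text{ quasi-open},\ 0<|\O|\le M\big\}$$
is closed.

The best understood costs are the lower semicontinuous ones which increase in each variable. For them existence was proved by Buttazzo and Dal Maso \cite{bdm93} when $D$ is bounded; for $D=\R^d$ see Bucur \cite{bu12} and Mazzoleni and Pratelli \cite{mp}. Without monotonicity, integral costs of a state function often have no optimal domain \cite{bdm91}. For eigenvalues, however, Bucur, Buttazzo and Figueiredo \cite{bbf} showed that $E_{\{1,2\}}$ is closed when $D$ is a large ball. They asked whether $E_K$ is closed for other sets of indices; see also \cite{bb05,b11}. More recently Bucur, Lamboley, Nahon and Prunier \cite{blnp} treated a class of small nonmonotone spectral perturbations of $\lambda_1$ and of the torsional rigidity, and found again that the optimum is a domain. To our knowledge, no finite set $K$ for which $E_K$ fails to be closed was known.

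Here we answer the question in the negative. Our setting resembles that of Bouchitt\'e and Buttazzo \cite{bobu} for Schr\"odinger operators: if the unknown is a potential, taken in a class which is closed for a weak convergence that makes the eigenvalues continuous, then no monotonicity of the cost is needed. For \eqref{genpb} the appropriate potentials are the capacitary measures, among which domains are dense. We construct a cost whose optimal potential is unique up to translations, and consists of a ball together with a finite measure on a small concentric sphere (Theorem \ref{rigid}). Domains approach the optimal value but cannot reach it (Theorem \ref{nonex}).

The proof is a blow-up analysis of torsion functions, and requires no regularity of the competitors. Three of its ingredients are classical in other settings. A positive measure is located by a nonnegative function vanishing on its support, as in the moment problem. Oscillations of the outer boundary are governed by the second variation of the eigenvalues at the ball, which goes back to Rayleigh (see \cite{wk,berger,blnp}). Fine perforations are handled by a bound of Hashin--Shtrikman type \cite{hs}.

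We write $B_r$ for the open ball of radius $r$ centered at the origin, and $B=B_1$. Radial functions are identified with functions of $r=|x|$, and a prime denotes the derivative in $r$. Lebesgue measure and the surface measure of $\partial B$ are omitted from integrals.

\section{Presentation of the problem}

A capacitary measure is a Borel measure $\mu$ on $\R^d$, with values in $[0,+\infty]$, which vanishes on sets of zero capacity. The operator $-\Delta+\mu$ is given by the form
$$\D(u,v)=\int\nabla u\cdot\nabla v+\int uv\,d\mu,\qquad u,v\in H_\mu:=H^1(\R^d)\cap L^2(\mu).$$
Measures with the same form are identified. We write $\D(u)=\D(u,u)$, and similarly for other forms. A quasi-open set $\O$ corresponds to the measure $\infty_{\O^c}$, for which $H_\mu=H^1_0(\O)$ and $\int u^2d\mu=0$ on $H_\mu$.

Let $\M$ be the class of capacitary measures such that $\{0\}\ne H_\mu\subset H^1_0(\O)$ for some quasi-open $\O$ with $|\O|\le|B|$. For $\mu\in\M$ the space $H_\mu$ embeds compactly in $L^2$, and the eigenvalues $\lambda_i(\mu)$ are defined by the min-max principle. The torsion function $w_\mu\in H_\mu$ solves $\D(w_\mu,v)=\int v$ for all $v\in H_\mu$. We use the following known facts.

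\begin{itemize}
\item[(F1)] The function $w_\mu$ is bounded and nonnegative, and $\Delta w_\mu+1\ge0$ in $\R^d$. The set $\O_\mu=\{w_\mu>0\}$ satisfies $|\O_\mu|\le|B|$ and $H_\mu\subset H^1_0(\O_\mu)$. Moreover $w_\mu$ determines $\mu$. See \cite{dmg,ve}.
\item[(F2)] If $H_\mu\subset H^1_0(B)$, there are smooth open sets $\O_n\subset B$ with $\lambda_i(\O_n)\to\lambda_i(\mu)$ for every $i$. See \cite{dmm} and \cite[Section 2.4]{b11}.
\item[(F3)] If $\O$ is open and $|\O|=|B|$, then $\lambda_1(\O)-\lambda_1(B)\ge c_d\min_x|\O\triangle(B+x)|^2$ with $c_d>0$. See \cite{bdv}.
\end{itemize}

From now on $d\in\{2,3\}$, and we set $N=6$ if $d=2$ and $N=10$ if $d=3$. For $0<\rho<1$ and $\gamma>0$ we consider the potential
\be\label{shell}
\mu_*=\infty_{B^c}+\gamma\,\mathcal H^{d-1}|_{\partial B_\rho},\qquad\text{with eigenvalues }\lambda_i^*=\lambda_i(\mu_*).
\ee

\begin{theo}\label{rigid}
There exist $\rho_0>0$ and, for each $\rho\in\,]0,\rho_0[$, a number $\gamma_0(\rho)>0$ with the following property. If $0<\gamma<\gamma_0(\rho)$ and $\mu\in\M$ satisfies
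\be\label{four}
\lambda_1(\mu)\le\lambda_1^*,\qquad\lambda_2(\mu)\ge\lambda_2^*,\qquad
\lambda_{N-1}(\mu)\le\lambda_{N-1}^*,\qquad\lambda_N(\mu)\ge\lambda_N^*,
\ee
then $\mu$ is a translate of $\mu_*$.
\end{theo}

\begin{theo}\label{nonex}
Let $D\subset\R^d$ be an open set containing a ball of measure $M$, possibly $D=\R^d$. Let $K$ be a finite set of indices containing $1,2,N-1,N$. Then $E_K$ is not closed. More precisely, there are positive numbers $t_i$ such that
$$\inf\Big\{\sum_{i\in K}\big(\lambda_i(\O)-t_i\big)^2\ :\ \O\subset D\text{ quasi-open},\ |\O|\le M\Big\}=0,$$
and the infimum is not attained.
\end{theo}

\begin{rema}
The minimizing sequence may be taken smooth, so the result also holds in the class of open sets. If $D=\R^d$ the constraint may be replaced by $|\O|=M$, because the missing volume can be supplied by many tiny disjoint balls.
\end{rema}

\begin{rema}
The numerical inequalities in Lemmas \ref{coeff} and \ref{hess} are checked only for $d=2,3$, and we make no claim for $d\ge4$. We also do not decide whether $E_K$ is closed for all pairs $K=\{i,j\}$, or for $K=\{1,2,3\}$.
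\end{rema}

\begin{exam}
Let $D=\R^2$, $M=\pi$ and
$$\Phi=\max\Big\{\frac{\lambda_1}{\lambda_1^*},\ \frac{\lambda_2^*}{\lambda_2},\ \frac{\lambda_5}{\lambda_5^*},\ \frac{\lambda_6^*}{\lambda_6}\Big\}.$$
By Theorem \ref{rigid}, the minimum of $\Phi$ over $\M$ is $1$ and the optimal potentials are the translates of $\mu_*$. By (F2), problem \eqref{genpb} has the same value and no solution. Thus it is not enough for a cost to be monotone in each variable, if the directions differ.
\end{exam}

\section{Proof of the results}

The first $N$ eigenvalues of $B$ form four groups $j=0,1,2,3$, with indices $\{1\}$, $\{2,\dots,d+1\}$, $\{d+2,\dots,N-1\}$ and $\{N\}$. Their values are $k_j^2$ and their angular degrees are $\ell_j=0,1,2,0$. For $j\le2$, $k_j$ is the first positive zero of the Bessel function $J_{j+d/2-1}$, while $k_3$ is the second one of $J_{d/2-1}$. The first positive zero of $J_{2+d/2}$, which is $6.380\ldots$ for $d=2$ and $6.987\ldots$ for $d=3$, exceeds $k_3$.

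The eigenfunctions are $\bar y_j(r)Y_{ja}(x/r)$. Here $(Y_{ja})_a$ is an orthogonal basis of real spherical harmonics of degree $\ell_j$, with equal norms and $\sum_aY_{ja}^2=1$; we take $Y_{1a}=x_a/r$. We normalize by $|\bar y_j'(1)|=1$ and $\bar y_j(r)\sim C_jr^{\ell_j}$ at the origin, with $C_j>0$. Standard tables \cite{as} give the rounded values
$$\begin{array}{c|cccc|cccc}
d&k_0^2&k_1^2&k_2^2&k_3^2&C_0^2&C_1^2&C_2^2&C_3^2\\\hline
2&5.7832&14.6820&26.3746&30.4713&0.64158&1.5412&3.572&0.28345\\
3&\pi^2&20.1907&33.2175&4\pi^2&1&2.3545&5.387&1
\end{array}$$
Set $\alpha=C_1^2$, $\beta=d/(d-1)$, $\tau=d\alpha/(k_3^2-k_0^2)$ and
$$\bar c_0=\tau/C_0^2,\qquad\bar c_1=-1,\qquad\bar c_2=4,\qquad\bar c_3=-\tau/C_3^2,\qquad\Lambda=\sum_j\bar c_j.$$
For $d=2$ we have $\bar c_0<0.195$, $\Lambda=2.754\ldots$ and $\alpha\beta>3.08$. For $d=3$ we have $\bar c_0<0.239$, $\Lambda=3$ and $\alpha\beta>3.53$. In both cases
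\be\label{holes}
0<\Lambda<\alpha\beta.
\ee
Finally we introduce the functions, smooth up to and across $\partial B$,
$$\bar g=\frac{1-r^2}{2d},\qquad\bar f_{ja}=\frac{\bar y_jY_{ja}}{\bar g},\qquad
\bar q_j=\frac{\bar y_j^2}{\bar g^2},\qquad\bar q=\sum_j\bar c_j\bar q_j.$$

Four lemmas prepare the proof. The first two explain the choice of the coefficients.

\begin{lemm}\label{coeff}
We have $\bar q=O(r^4)$ at the origin, and $\bar q\ge cr^4$ on $[0,1]$ for some $c>0$.
\end{lemm}

\begin{proof}
Put $s=r^2$ and $b=k_3^2/k_0^2$. The product formula for Bessel functions gives
$$\bar y_j=C_jr^{\ell_j}(1-s)F_j(s)\quad(j\le2),\qquad\bar y_3=C_3(1-s)(1-bs)F_3(s),$$
where $F_j(s)=\prod(1-sk_j^2/z^2)$, over the zeros $z>k_j$ of $J_{\ell_j+d/2-1}$. Hence
$$\frac{\bar q}{4d^2\tau}=F_0^2-(1-bs)^2F_3^2-\frac\alpha\tau sF_1^2+\frac{4C_2^2}\tau s^2F_2^2.$$
By Rayleigh's formula for $\sum z^{-2}$, the numbers $\sigma_j=-\frac{dF_j}{ds}(0)$ satisfy
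$$\sigma_0=\frac{k_0^2}{2d}-1,\qquad\sigma_1=\frac{k_1^2}{2d+4}-1,\qquad\sigma_3=\frac{k_3^2}{2d}-1-b.$$
Thus $2(\sigma_3-\sigma_0)+2b=\alpha/\tau$, which gives $\bar q=O(s^2)$.

The Taylor coefficients of $-\log F_j$ are nonnegative, and $F_j(1)=1/(2C_j)$ for $j\le2$. With $\eps=\log(2C_0)-\sigma_0$, it follows that on $[0,1]$
$$F_j\le e^{-\sigma_js},\qquad F_0\ge e^{-\sigma_0s-\eps s^2},\qquad F_2\ge(2C_2)^{-s}\ge e^{-\sigma_3s}.$$
The last inequality holds because $\log(2C_2)<1.34<\sigma_3$ for $d=2$ and $\log(2C_2)<1.54<\sigma_3$ for $d=3$. Using $e^x\ge1+x$ and $e^{xs}\le1+(e^x-1)s$, we obtain
$$\frac{e^{2\sigma_3s}\,\bar q}{4d^2\tau}\ge s^2\Big[\frac{4C_2^2}\tau-2\eps-b^2-\frac\alpha\tau\big(e^{2(\sigma_3-\sigma_1)}-1\big)\Big].$$
The bracket exceeds $114-0.1-28-23$ for $d=2$, and $90-0.1-16-21$ for $d=3$.
\end{proof}

Let $P_m$ be the Chebyshev ($d=2$) or Legendre ($d=3$) polynomials, with $P_m(1)=1$, and write $P_\ell P_m=\sum_p\pi^p_{\ell m}P_p$. The weights $\pi_{\ell m}^p$ are nonnegative and have sum $1$. Put $T_p(k)=kJ_{p+d/2}(k)/J_{p+d/2-1}(k)$. For $m=3$ and $m\ge5$ we define
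$$H_j(m)=d-1+\sum_p\pi^p_{\ell_jm}\big(p-T_p(k_j)\big),\qquad H(m)=\sum_j\bar c_jH_j(m),$$
where the first sum runs over the nonzero weights.

\begin{lemm}\label{hess}
We have $H(m)>0$ for $m=3$ and for every $m\ge5$.
\end{lemm}

\begin{proof}
We have $T_p(k)=\sum2k^2/(z^2-k^2)$, over the positive zeros $z$ of $J_{p+d/2-1}$. Hence $T_p(k)$ is positive and decreasing in $p$ once the first of these zeros exceeds $k$. The recurrence relation for Bessel functions reads $T_p=2p+d-2-k^2/T_{p-1}$. We find
$$T_1(k_0)=d,\qquad T_1(k_2)=0,\qquad T_3(k_2)=d+4.$$
Two further steps give $T_5(k_2)<2.69$ for $d=2$ and $T_5(k_2)<3.2$ for $d=3$.

For $d=2$ and $\ell=1,2$ the weights are $1/2$ at $p=m\pm\ell$. For $d=3$ we have $\sum_pp\,\pi^p_{1m}=m+1/(2m+1)$, while $\pi^p_{2m}$ is carried by $p=m,m\pm2$, with
$$\pi_{2m}^{m-2}=\frac{3m(m-1)}{2(2m-1)(2m+1)}\le\frac38\le\frac{3(m+1)(m+2)}{2(2m+1)(2m+3)}=\pi_{2m}^{m+2}.$$
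The terms $T_p(k_1)$ and $T_p(k_3)$ contribute positively to $H(m)$, and we drop them. With $\Theta_m=\sum_p\pi^p_{2m}T_p(k_2)$ this gives
$$H(m)\ge\Lambda(m+d-1)-d\bar c_0-\frac{d-2}{2m+1}-4\Theta_m.$$

For $d=2$ we have $T_7(k_2)=k_2^2/(16-T_8(k_2))<2$. So $\Theta_3<1.35$, and $\Theta_m\le4$ for $m\ge5$. Therefore $H(3)>11-0.39-5.4$, and $H(m)>16.52-0.39-16$ for $m\ge5$.

For $d=3$ we have $\Theta_3=\frac4{15}\cdot7+\frac{10}{21}T_5(k_2)<3.4$, and $\Theta_m\le\frac38\cdot7+\frac58\cdot3.2=4.625$ for $m\ge5$. Therefore $H(3)>15-0.72-0.15-13.6$, and $H(m)>21-0.72-0.1-18.5$ for $m\ge5$. All four bounds are positive.
\end{proof}

We now pass from the ball to $\mu_*$. For fixed $\rho<1/8$ and small $\gamma$, separation of variables shows that its first $N$ eigenvalues form the same four groups. We call their values $\kappa_j$, and the eigenfunctions $y_jY_{ja}$, with $y_j'(1)=\bar y_j'(1)$. We continue $y_j$ and the torsion function $g$ of $\mu_*$ to $1<r\le2$ by their differential equations. Then $g<0$ there, and $w_{\mu_*}=g^+$. We set $f_{ja}=y_jY_{ja}/g$ and $q_j=y_j^2/g^2$.

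\begin{lemm}\label{perturb}
For small $\rho$ one can choose $\gamma_0(\rho)>0$ and, for $0<\gamma<\gamma_0(\rho)$, coefficients $c_j$ such that $q=\sum_jc_jq_j$ satisfies
\be\label{qpos}
q\ge0\ \text{ in }B,\qquad q(\rho)=q'(\rho)=0.
\ee
The functions $f_{ja}$ belong to $W^{2,p}(B_2)$ for all $p<\infty$, and
\be\label{eqf}
g\Delta f_{ja}+2\nabla g\cdot\nabla f_{ja}=f_{ja}-\kappa_jgf_{ja}.
\ee
As $\rho\to0$ with $\gamma<\gamma_0(\rho)$, we have $c_j\to\bar c_j$ and $\kappa_j\to k_j^2$. Moreover $g,\nabla g,f_{ja},\nabla f_{ja},\Delta f_{ja}$ converge to their barred counterparts in $L^\infty(B_2)$ and in $C^2(\{1/8\le r\le2\})$.
\end{lemm}

\begin{proof}
Fix $\rho$ and let $\gamma\to0$. Let $G$ be the radial Green function of $B$ with pole at $0$. Then $g=\bar g-m\,G(\max\{r,\rho\})$ with a constant $m=O(\gamma)$, so $g\to\bar g$ in $W^{1,\infty}$. The eigenvalues converge, and the eigenfunctions converge in $H^1$, and smoothly for $r\ge1/8$.

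The measure $\mu_*$ cancels in the weak equation of the quotient $f=f_{ja}$, which is $-\dive(g^2\nabla f)+gf=\kappa_jg^2f$. This is \eqref{eqf}. Interior $W^{2,p}$ estimates give the convergence of $f$ in $C^1$, and then \eqref{eqf} gives that of $\Delta f$ in $L^\infty$. In particular the radial functions $q_j$ converge in $W^{2,\infty}$ near $r=\rho$.

As functions of $s=r^2$, $\bar q_0$ and $\bar q_3$ have a nonzero Wronskian at $s=0$, because $k_0\ne k_3$. Hence a change of $\bar c_0,\bar c_3$, which tends to zero with $\rho$, moves the double zero of $\bar q$ from $s=0$ to $s=\rho^2$. By Lemma \ref{coeff}, for small $\rho$ the new function is uniformly convex in $s$ near $0$ and is positive on $[0,1]\setminus\{\rho^2\}$. For this $\rho$, a second change of the same two coefficients, which tends to zero with $\gamma$, gives $q(\rho)=q'(\rho)=0$. The convergences above preserve nonnegativity. It remains to take $\gamma_0(\rho)$ so small that all the errors due to $\gamma$ are less than $\rho$.
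\end{proof}

Let $\mu\in\M$ and $w=w_\mu$. If $\xi_1,\xi_2$ are bounded and have gradients in $L^2$, testing the torsion equation with $\xi_1\xi_2w$ gives
\be\label{prod}
\D(\xi_1w,\xi_2w)=\int w^2\nabla\xi_1\cdot\nabla\xi_2+w\xi_1\xi_2.
\ee

\begin{lemm}\label{conv}
Let $\mu_n\in\M$ with $\limsup_n\lambda_1(\mu_n)\le\lambda_1(B)$, and put $w_n=w_{\mu_n}$, $\O_n=\O_{\mu_n}$. Then $\lambda_i(\mu_n)\to\lambda_i(B)$ for every $i$ and, after translations,
$$|\O_n\triangle B|\to0,\qquad w_n\to\bar g^+\text{ in }H^1,\qquad\int w_n^2\,d\mu_n\to0,\qquad\|(w_n-\bar g^+)^+\|_\infty\to0.$$
\end{lemm}

\begin{proof}
Enclose $\O_n$ in an open set of measure $|B|+1/n$ and apply (F3) after rescaling. This gives $|\O_n\triangle B|\to0$ up to translations. By the Rellich and Sobolev theorems, any sequence $v_n\in H_{\mu_n}$ bounded in $H^1$ is then relatively compact in $L^1\cap L^2$, with limit points in $H^1_0(B)$.

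Consequently the normalized nonnegative first eigenfunctions $u_n$ converge to the one of $B$, say $u$. Since their energies converge, the convergence is strong in $H^1$ and $\int u_n^2d\mu_n\to0$. Testing the torsion equation with $\xi u_n$, $\xi\in C_c^\infty(B)$, shows that $w_n\rightharpoonup\bar g^+$. Since $\D(w_n)=\int w_n\to\int|\nabla\bar g^+|^2$, this convergence is also strong, and $\int w_n^2d\mu_n\to0$.

In the min-max formula, the compactness above gives $\liminf_n\lambda_i(\mu_n)\ge\lambda_i(B)$, and the test functions $\xi w_n$ give the upper bound. Finally, by (F1), $w_n(x)$ is at most its mean over $B_r+x$ plus $r^2/(2d)$. Letting $n\to\infty$ and then $r\to0$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Take $\gamma_0$ from Lemma \ref{perturb}. If the statement fails, there are $\rho_n\to0$, $\gamma_n<\gamma_0(\rho_n)$ and measures $\mu_n\in\M$ which satisfy \eqref{four} and are not translates of the corresponding $\mu_*$. We drop the index $n$, pass to subsequences without mention, and write $w=w_\mu$, $\O=\O_\mu$, $\nu=\Delta w+1\ge0$. We reach a contradiction in seven steps.

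\medskip
{\bf Step 1.} {\it The size of the perturbation.} Lemma \ref{conv} applies. Translate $\mu$ so that the $L^2$ norm of $\psi:=w-g^+$ is minimal. The additional translations tend to zero, so the conclusions of the lemma persist, and minimality gives
\be\label{center}
\int_B\psi\,\nabla g=0.
\ee
Fix a smooth radial $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $B_{1/4}$ and supported in $B_{1/2}$, and let $\eta=1-\zeta$. On $B_2$ we define the nonnegative quantities
$$S=\psi^2+2wg^-=w^2-2wg+(g^+)^2,\qquad\theta=g(1_B-1_\O),\qquad e=1_\O|\nabla(w-g)|^2dx+w^2\mu,$$
and we set
$$\delta^2=\int_{B_2}(S+\theta)+\int_{B_2}\eta\,de+|B|-|\O\cap B_2|.$$
Then $\delta\to0$ by Lemma \ref{conv}. Also $\delta>0$, since otherwise $w=g^+$ and $\mu=\mu_*$.

For each fixed $s>1$ we have $|\O\setminus B_s|\le C_s\delta^2$, and $w\to0$ uniformly outside $B$. Apply \eqref{prod} with a cutoff which vanishes near $\overline B$ and equals $1$ outside $B_s$. With the Cauchy--Schwarz inequality we get
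\be\label{far}
\int_{B_s^c}\big(|\nabla w|^2+|\nabla w|+w\big)+\int_{B_s^c}w^2d\mu=o(\delta^2).
\ee
By a diagonal argument, \eqref{far} holds along a sequence $s=s_n\downarrow1$, which we now fix. Let $\tilde\O=\O\cap B_s$ and $V=|B|-|\tilde\O|$, and let $\tilde e,\tilde\theta$ be the restrictions of $e,\theta$ to $B_s$.

On $B_2\setminus B_s$, the measure $e$ differs from $1_\O|\nabla g|^2dx$ by $o(\delta^2)$ in total variation, and $|\nabla g|$ is bounded above and below. Since $|\O\setminus B_s|\le V$, we obtain
\be\label{norm}
0\le V\le C\delta^2,\qquad\delta^2\le C\Big(\int_{B_2}(S+\tilde\theta)+\int\eta\,d\tilde e+V\Big).
\ee

\medskip
{\bf Step 2.} {\it Two identities for the torsion function.} Since $S=(w-g)^2-(g^-)^2$ and $\nabla w=0$ a.e. outside $\O$,
\be\label{gradS}
\tfrac12\nabla S=1_\O(w-g)\nabla(w-g)+\theta\nabla g.
\ee
Next let $\chi\in C^2_c(B_2)$ be radial, with $|\chi|\le C\eta$ and with a $C^2$ norm bounded independently of $n$. Put $I(\chi)=\int\psi\Delta(\chi g)$. We test the torsion equation with $\chi w$, and use $-\Delta g=1$ on the support of $\chi$. This gives
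$$\int\chi\,de=\int w\Delta(\chi g)+\frac12\int(w^2-2wg)\Delta\chi+\int_\O\chi|\nabla g|^2.$$
The same identity holds for $\mu_*$, with left-hand side zero. By subtraction,
$$I(\chi)=\int\chi\,de-\frac12\int S\Delta\chi+\int(1_B-1_\O)\chi|\nabla g|^2.$$
Outside $B_s$ the first and last terms cancel up to $o(\delta^2)$. The function $W=\big(\chi|\nabla g|^2-\chi(1)g'(1)^2\big)/g$ is continuous and uniformly bounded, and we find
\be\label{Ichi}
I(\chi)=\int\chi\,d\tilde e-\frac12\int S\Delta\chi+\chi(1)g'(1)^2\,V+\int W\tilde\theta+o(\delta^2).
\ee
In particular $I(\chi)=O(\delta^2)$.

\medskip
{\bf Step 3.} {\it Use of the spectral inequalities.} We multiply all the functions $f_{ja},\bar f_{ja}$ by a fixed radial cutoff, equal to $1$ on $B_{3/2}$ and supported in $B_2$, and keep the notation $q=\sum c_jf_{ja}^2$. Unlabelled sums run over $j$ and $a$. Let
$$\E_j(u,v)=\D(u,v)-\kappa_j\int uv,\qquad L_{ja}(v)=\E_j(f_{ja}w,v).$$
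When $j,a$ are fixed we omit them. Testing the torsion equation with $fv$ gives $L(v)=\int_\O Rv$, where $R=f-2\nabla f\cdot\nabla w-w(\Delta+\kappa)f$. By \eqref{eqf},
$$R=-2\nabla f\cdot\nabla(w-g)-(w-g)(\Delta+\kappa)f\qquad\text{in }B_{3/2}.$$
An integration by parts then yields
\be\label{L}
L(v)=\int\psi\big[2\nabla f\cdot\nabla(\zeta v)+(\Delta f-\kappa f)\zeta v\big]+\int_\O\eta Rv.
\ee
On $\O\cap B_2$ we have $(w-g)^2\le S+C\theta$, and $|\O\setminus B_{3/2}|\le C\delta^2$. Hence $\|\eta R\|_{L^2(\O)}\le C\delta$ and $|L(v)|\le C\delta\,\D(v)^{1/2}$.

Write $fw=\varphi+z$, where $\varphi$ is the $L^2$ projection of $fw$ on the span $X_j$ of the eigenfunctions of $\mu$ with indices in the $j$-th group. For $v\perp X_j$ we have $\E(z,v)=L(v)$. By Lemma \ref{conv} the other eigenvalues of $\mu$ stay away from $\kappa_j$. Expanding $z$ in eigenfunctions, we get
\be\label{z}
\D(z)\le C\delta^2,\qquad\E(z)=L(z).
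\ee
The signs of $c_0,\dots,c_3$ are $+,-,+,-$. Thus \eqref{four} says precisely that $c_j\E_j\le0$ on $X_j$ for each $j$.

Put $A_{ja}=|\nabla f_{ja}|^2-\kappa_jf_{ja}^2$. By \eqref{prod}, $\E_j(f_{ja}w)=\int A_{ja}w^2+f_{ja}^2w$. This integral vanishes if $w$ is replaced by $g^+$, because $f_{ja}g^+$ is an eigenfunction of $\mu_*$. Therefore
\be\label{ray}
\E_j(\varphi_{ja})+\E_j(z_{ja})=\int A_{ja}S+\int(2gA_{ja}+f_{ja}^2)\psi.
\ee
Let $A=\sum c_jA_{ja}$. By \eqref{qpos} and \eqref{eqf}, $2gA+q=\Delta(gq)$ in $B_{3/2}$, with no singular part on $\partial B_\rho$. In $B$ the measures $\Delta\psi$ and $\nu$ differ only on $\partial B_\rho$, where $q=0$. Summing \eqref{ray}, and using \eqref{far} outside $B_{3/2}$, we arrive at the main identity
\be\label{main}
\int\zeta gq\,d\nu+\sum\big|c_j\E_j(\varphi_{ja})\big|+\int AS+I(\eta q)=\sum c_j\E_j(z_{ja})+o(\delta^2).
\ee

The first two terms are nonnegative and all the others are $O(\delta^2)$, so the first two are $O(\delta^2)$ as well. For radial $\xi\in C_c^\infty(B\setminus\{0\})$ we have $\int\xi g\,d\nu=\int\zeta\xi g\,d\nu+I(\eta\xi)$, and $q$ is bounded away from zero on the support of $\xi$. Hence
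\be\label{nu}
\nu=O(\delta^2)\quad\text{on compact subsets of }B\setminus\{0\}.
\ee
Moreover, on $X_j$ the form $\E_j$ is semidefinite and has norm $o(1)$. By the Cauchy--Schwarz inequality, $\E(\varphi,v)=o(\delta)\|v\|_{L^2}$. Thus
\be\label{eqz}
\E(z,v)=L(v)+o(\delta)\|v\|_{L^2}\qquad\text{for all }v\in H_\mu.
\ee

\medskip
{\bf Step 4.} {\it Blow-up of the torsion function.} Let $\Psi$ be the weak limit of $\psi/\delta$ in $L^2(B)$. By \eqref{nu}, $\Psi$ is harmonic in $B\setminus\{0\}$, and $\psi/\delta$ is bounded in $W^{1,p}_{loc}(B\setminus\{0\})$ for $p<d/(d-1)$. Since $d\le3$, the convergence is strong in $L^2_{loc}(B\setminus\{0\})$.

By \eqref{gradS}, $S/\delta^2$ is bounded in $W^{1,1}(\{1/2<r<2\})$, hence equi-integrable there. As $S=0$ outside $B\cup\O$, it follows that
$$\psi/\delta\to\Psi\ \text{ in }L^2(B\setminus B_r)\text{ for every }r>0,\qquad\int_{B_2\setminus B}S=o(\delta^2).$$
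In $B$ we have $1_\O\nabla(w-g)=\nabla\psi+1_{\O^c}\nabla g$, and the last term is $O(\delta^2)$ in $L^1_{loc}(B)$. Since also $|\O\setminus B|\to0$, we get
\be\label{weakgrad}
\sqrt\eta\,1_\O\nabla(w-g)/\delta\rightharpoonup\sqrt\eta\,1_B\nabla\Psi\quad\text{in }L^2(B_2),
\ee
and the same holds with $\tilde\O$ in place of $\O$.

The only square integrable isolated singularity of a harmonic function is that of $G$. So $\Psi=h+bG$, with $b\in\R$ and $h\in H^1(B)$ harmonic. Let $h_m$ be the component of degree $m$ of $h|_{\partial B}$. We claim that
\be\label{low}
h_0=0,\qquad b=0,\qquad h_1=0.
\ee
Take a fixed $\chi$ as in Step 2 with $\chi(1)=1$. From $I(\chi)=O(\delta^2)$ we get $\int_B\Psi\Delta(\chi\bar g)=0$, and Green's formula gives $h_0=0$. Next divide \eqref{ray}, for $j=0$, by $\delta$. In the limit $\int_B\Psi\Delta(\bar g\bar q_0)=0$, that is $b\,\bar g(0)\bar q_0(0)=0$. Finally \eqref{center} gives $\int_Bxh=0$, which proves the claim.

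Some $L^2$ mass may concentrate at the origin: for some $\omega\ge0$,
\be\label{limS}
S/\delta^2\rightharpoonup h^21_B\,dx+\bar g(0)^2\omega\,\delta_{\{0\}}\qquad\text{as measures}.
\ee
Let $\theta_\infty$ be the limit of the measures $\tilde\theta/\delta^2$; it is carried by $\overline B$. In $B$ we have $\theta=1_{\O^c}\psi^2/g$. Hence $\theta_\infty$ vanishes on $B\setminus\{0\}$, and its mass at the origin is at most $\bar g(0)\omega$.

To find $\theta_\infty$ on $\partial B$, test \eqref{gradS} on $B_s$ with a smooth field $X$ supported in $\{1/2<r<2\}$. By \eqref{far}, $\int_{B_2\setminus B_s}|\nabla S|=o(\delta^2)$. On $\tilde\O\setminus B$ we have $(w-g)^2\le S+o(1)\theta$, so $1_{\tilde\O}(w-g)/\delta\to h1_B$ strongly in $L^2$ on the support of $X$. With \eqref{weakgrad} this gives
$$\int X\cdot\nabla\bar g\,d\theta_\infty=-\frac12\int_Bh^2\dive X-\int_Bh\nabla h\cdot X=-\frac12\int_{\partial B}h^2X\cdot x.$$
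We have shown that
\be\label{limtheta}
\theta_\infty=\frac d2\,h^2\,\mathcal H^{d-1}|_{\partial B}+\theta_0\,\delta_{\{0\}},\qquad0\le\theta_0\le\bar g(0)\omega.
\ee

\medskip
{\bf Step 5.} {\it Blow-up of the correctors.} By \eqref{z}, $z_{ja}/\delta$ converges to some $Z_{ja}\in H^1_0(B)$, weakly in $H^1$ and strongly in $L^2$. Let $\bar\E_j(u,v)=\int_B\nabla u\cdot\nabla v-k_j^2uv$, and define the loss of energy
$$\eps_{ja}=\lim\E_j(z_{ja})/\delta^2-\bar\E_j(Z_{ja})=\lim\D(z_{ja})/\delta^2-\int|\nabla Z_{ja}|^2\ge0.$$
Suppose that $v\in H_\mu$ converges strongly in $H^1$ to $\bar v$. By \eqref{L} and Step 4,
\be\label{limL}
L(v)/\delta\to-\int_B\big[2\nabla\bar f\cdot\nabla h+h(\Delta+k^2)\bar f\big]\bar v=\bar\E(\bar fh,\bar v).
\ee
If $j\ne1$, weak convergence of $v$ is enough. Indeed $\nabla\bar f(0)=0$ in that case, so $\psi\nabla f/\delta$ converges strongly in $L^2(B)$.

For $\xi\in C_c^\infty(B)$, the torsion equation tested with $\xi z$ gives
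$$\E(z,\xi w)=\int\xi z+(w\nabla z-z\nabla w)\cdot\nabla\xi-\kappa\xi wz.$$
Hence $\E(z,\xi w)/\delta\to\bar\E(Z,\xi\bar g)$. By \eqref{eqz} and \eqref{limL}, the function $U_{ja}=\bar f_{ja}h-Z_{ja}$ therefore satisfies
\be\label{helm}
(\Delta+k_j^2)U_{ja}=0\ \text{ in }B,\qquad U_{ja}=\pm d\,Y_{ja}h\ \text{ on }\partial B.
\ee
For $j\ne1$ we may take $v=z/\delta$ in \eqref{limL}. By \eqref{z} we get $\E(z)/\delta^2\to\bar\E(\bar fh,Z)=\bar\E(Z)$, that is
\be\label{noloss}
\eps_{ja}=0\qquad\text{for }j\ne1.
\ee

Since $k_j^2$ is an eigenvalue of $B$, \eqref{helm} forces $\int_{\partial B}hY_{ja}Y_{ja'}=0$ for all $a,a'$. The harmonics of degree $2\ell$ are spanned by the squares of the complex harmonics $(x\cdot\upsilon)^\ell$, where $\upsilon\in\mathbb C^d$ and $\upsilon\cdot\upsilon=0$. Taking $j=1,2$ we deduce that $h_2=h_4=0$. In view of \eqref{low}, only the degrees $m=3$ and $m\ge5$ remain.

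A solution of $(\Delta+k^2)U=0$ of angular degree $p$ with nonzero trace has energy $(p-T_p(k))\|U\|^2_{L^2(\partial B)}$; one with zero trace has zero energy. By the addition theorem and the Funk--Hecke formula, $\sum_a\|(Y_{ja}h)_p\|^2=\sum_m\pi^p_{\ell_jm}\|h_m\|^2$, with norms in $L^2(\partial B)$. Consequently
\be\label{second}
\sum\bar c_j\bar\E_j(U_{ja})+d^2(d-1)\Lambda\int_{\partial B}h^2=d^2\sum_mH(m)\|h_m\|^2.
\ee

\medskip
{\bf Step 6.} {\it The cost of concentration.} Holes near the origin save volume; this is the mass $\theta_0$ in \eqref{limtheta}. We show that they also produce a loss of energy:
\be\label{HS}
\sum_a\eps_{1a}\ge\alpha\beta\omega.
\ee
Let $v_a\in H_\mu$ satisfy $\D(v_a)=O(\delta^2)$ and $\|v_a\|_{L^2}=o(\delta)$. By lower semicontinuity, $\liminf\D(z_{1a}-v_a)/\delta^2\ge\int|\nabla Z_{1a}|^2$. Expanding the square and using \eqref{eqz}, we find
\be\label{dual}
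\sum_a\eps_{1a}\ge\limsup\ \delta^{-2}\sum_a\big[2L_{1a}(v_a)-\D(v_a)\big].
\ee

Put $t=w/g$ on $B_{1/2}$; by Lemma \ref{conv}, $0\le t\le1+o(1)$ uniformly. By \eqref{limS}, if $r_n\to0$ slowly enough, the function $y=(1-t)1_{B_{r_n}}$ satisfies $\int y^2/\delta^2\to\omega$. Let $u\in H^1_0(B)$ solve $\Delta u=y$, and set $\xi=\nabla(\zeta u)$. Since $y$ is bounded, $\xi\in H^1\cap L^\infty$. Since $y/\delta\rightharpoonup0$ in $L^2$, elliptic estimates give
$$\|\xi\|_{L^2}=o(\delta),\qquad\|\nabla\xi\|_{L^2}=O(\delta),\qquad\|\dive\xi-y\|_{L^2}=o(\delta).$$
They also give $\nabla\xi=o(\delta)$ in $L^2$ outside any neighborhood of the origin.

As $\xi$ is a compactly supported gradient, $\int|\nabla\xi|^2=\int(\dive\xi)^2$. So the traceless part of $\nabla\xi$ has squared norm $(1-1/d)\int(\dive\xi)^2$. Using $t\le1+o(1)$ on that part, we get
$$\int t^2|\nabla\xi|^2\le\int\frac{t^2+d-1}d\,y^2+o(\delta^2).$$
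We choose $v_a=-\beta\sqrt\alpha\,w\xi_a/\bar g(0)$. Subtracting the identities \eqref{prod} for $\mu$ and for $\mu_*$ gives
$$L(\xi_aw)=\int(w^2-g^2)(\nabla f\cdot\nabla\xi_a-\kappa f\xi_a)+\psi f\xi_a.$$
Now $\nabla\bar f_{1a}(0)$ is $\sqrt\alpha/\bar g(0)$ times the $a$-th coordinate vector, and $\nabla\xi/\delta$ concentrates at the origin. Hence
$$\sum_aL_{1a}(v_a)=\alpha\beta\int(1+t)y^2+o(\delta^2),\qquad\sum_a\D(v_a)=\alpha\beta^2\int t^2|\nabla\xi|^2+o(\delta^2).$$
For $0\le t\le2$ we have
$$2\beta(1+t)-\beta^2\,\frac{t^2+d-1}d=\beta\Big(1+2t-\frac{t^2}{d-1}\Big)\ge\beta,$$
and \eqref{HS} follows from \eqref{dual}.

\medskip
{\bf Step 7.} {\it Conclusion.} We divide \eqref{main} by $\delta^2$ and pass to the limit. Let $\bar A$ be the limit of $A$. Since $2\bar g\bar A+\bar q=\Delta(\bar g\bar q)$ and $\bar q=O(r^4)$, we have $\bar A(0)=0$. Thus $\int AS/\delta^2\to\int_B\bar Ah^2$ by \eqref{limS}.

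We use \eqref{Ichi} with $\chi=\eta q$. The equation of $\bar y_j$ gives $\bar q_j(1)=d^2$ and $\bar q_j'(1)=-d^3$. Hence $\chi(1)g'(1)^2\to\Lambda$, and $W$ converges uniformly to a function $\bar W$ with
$$\bar W(0)=-\Lambda/\bar g(0),\qquad\bar W(1)=-\big(\bar q'(1)+2\bar q(1)\big)/d.$$
By Lemma \ref{coeff}, $\eta q\ge c\eta$ on $B_s$ for some $c>0$. So \eqref{weakgrad} implies that
$$e_\infty:=\lim\delta^{-2}\int\eta q\,d\tilde e-\int_B\eta\bar q|\nabla h|^2\ge0.$$
As $h$ is harmonic,
$$\int_B\eta\bar q|\nabla h|^2-\frac12\int_Bh^2\Delta(\eta\bar q)=\int_{\partial B}\Big(\bar q\,h\,\partial_rh-\frac12\bar q'h^2\Big),$$
where $h\,\partial_rh$ is understood in the $H^{1/2}$, $H^{-1/2}$ duality. We combine this with \eqref{limtheta} and with $-\bar q'(1)-\bar q(1)=d^2(d-1)\Lambda$. Writing $V_\infty=\lim V/\delta^2\ge0$, we obtain
$$\lim\frac{I(\eta q)}{\delta^2}\ge\int_{\partial B}\bar q\,h\,\partial_rh+d^2(d-1)\Lambda\int_{\partial B}h^2+e_\infty+\Lambda V_\infty-\Lambda\omega.$$
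An integration by parts, and then \eqref{helm}, give
$$\int_B\bar Ah^2+\int_{\partial B}\bar q\,h\,\partial_rh=\sum\bar c_j\bar\E_j(\bar f_{ja}h)=\sum\bar c_j\big[\bar\E_j(U_{ja})+\bar\E_j(Z_{ja})\big].$$
On the other side of \eqref{main}, by \eqref{noloss}, \eqref{HS} and $\bar c_1=-1$, the limit is at most $\sum\bar c_j\bar\E_j(Z_{ja})-\alpha\beta\omega$. Dropping the first two terms of \eqref{main} and using \eqref{second}, we conclude that
$$d^2\sum_mH(m)\|h_m\|^2+e_\infty+\Lambda V_\infty+(\alpha\beta-\Lambda)\,\omega\le0.$$
By Lemma \ref{hess} and \eqref{holes}, this forces $h=0$ and $e_\infty=V_\infty=\omega=0$. Then $\int S$, $\int\tilde\theta$, $\int\eta\,d\tilde e$ and $V$ are all $o(\delta^2)$, which contradicts \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonex}]
After a translation and a dilation we may suppose that $B\subset D$ and $M=|B|$. Choose $\mu_*$ as in Theorem \ref{rigid} and put $t_i=\lambda_i^*$. By (F2), the point $(t_i)_{i\in K}$ lies in the closure of $E_K$. If it were attained by a quasi-open set $\O$ with $|\O|\le|B|$, then $\infty_{\O^c}$ would be a translate of $\mu_*$ by Theorem \ref{rigid}. But the torsion function of a quasi-open set satisfies $\int w=\int|\nabla w|^2$, whereas
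$$\int g^+-\int|\nabla g^+|^2=\gamma\,g(\rho)^2\,\mathcal H^{d-1}(\partial B_\rho)>0.$$
Hence $(t_i)_{i\in K}\notin E_K$.
\end{proof}

\end{document}
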